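# Optimal topological bound on the pair mass in multiband lattices without uniform pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin-↑ and a spin-↓ fermion with onsite attraction $U$ in a two-dimensional, time-reversal-symmetric lattice with $N_b$ sublattices, whose lowest band has a nonzero Chern number per spin. The known topological bound on their inverse effective mass assumes uniform pairing, a flat band and weak coupling. We show that it fails without uniform pairing: an exactly flat and nearly ideal Chern band can host arbitrarily heavy pairs at fixed $U$ and fixed gap. We then prove a replacement that needs none of the three assumptions. The trace of the inverse effective-mass tensor is at least of order $U/[N_b\ln(2N_b\kappa)]$, where $\kappa$ measures how strongly the quantum metric is peaked in the Brillouin zone. This holds for any dispersion and all $U<2\Delta$, where $\Delta$ is the distance between the bottoms of the two lowest bands. The logarithm and the threshold $2\Delta$ are both optimal, and a refined version of the bound has the optimal leading constant at every $U/\Delta$.

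## I. Introduction

The quantum metric of Bloch states [1] allows a pair to move even when its constituents cannot. It sets the superfluid weight of an isolated flat band [2] and the mass of its two-body bound state [3]. Iskin found the exact inverse effective-mass tensor $\mathbf M_b^{-1}$ at arbitrary $U$, first for two bands [4] and then for any number of bands [5], assuming time-reversal symmetry and uniform pairing. It was later recognized that the metric must be minimized over the orbital positions [6,7]. Recently Keskiner and Iskin obtained an exact formula without uniform pairing [8]. It is a difference of two terms and gives no lower bound by itself.

Much of the interest in these relations comes from topology. For an isolated flat band with Chern number $C$, uniform pairing and weak coupling, one has [2,3,6]

$$
\operatorname{tr}\mathbf M_b^{-1}\ge \frac{U|C|A_c}{\pi N_b},\tag{1}
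$$

where $A_c$ is the unit-cell area. Analogous bounds exist for other invariants [9,10]. They are now known to carry over to the exact many-body stiffness of the projected model [11], and the cases of equality have been characterized [12]. These results retain uniform pairing, which is not generic when the sublattices are inequivalent. General mean-field bounds on the stiffness are discussed in Ref. [13]. To our knowledge, it has remained open what the Chern number guarantees when the pair is free to choose its sublattice profile.

Here we answer this question for the unprojected two-body problem. No bound in terms of $C$, $U$, $N_b$ and the gap survives. Instead, whenever $C\neq0$ and $U<2\Delta$,

$$
\operatorname{tr}\mathbf M_b^{-1}\ge c\,\frac{UA_c}{N_b\ln(2N_b\kappa)}.\tag{2}
$$

The constant $c>0$ depends only on $U/\Delta$ and the shape of the unit cell, and it stays finite as $U/\Delta\to0$. The explicit statements are Eqs. (21), (23) and (24).

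We begin in Sec. II with a three-band lattice that violates Eq. (1), and set up the general two-body problem along the way. Section III proves the lower bounds. Section IV establishes their optimality and returns to uniform pairing, and Sec. V concludes.

## II. Three-Band Chern Lattice

### A. Band structure

The following conventions apply to every lattice in this paper. The spin-↑ Bloch Hamiltonian $h_{\mathbf k}$ is a smooth $N_b\times N_b$ matrix, and the spin-↓ one is $h^*_{-\mathbf k}$. The hoppings connect all sublattices $S$. The bands are $\varepsilon_{1\mathbf k}<\varepsilon_{2\mathbf k}\le\cdots$, and we set

$$
\min_{\mathbf k}\varepsilon_{1\mathbf k}=0,\qquad \Delta=\min_{\mathbf k}\varepsilon_{2\mathbf k}.
$$

Brillouin-zone averages are written $\langle\cdots\rangle$.

The lowest band has projector $P=|u\rangle\langle u|$ and sublattice weights $w_S=P_{SS}$. Its quantum metric is $g_{ij}=\operatorname{Tr}\,\partial_iP\partial_jP$, as in Ref. [5]. Its Berry curvature $\Omega$ satisfies $\langle\Omega\rangle=CA_c/2\pi$ and $|\Omega|\le\sqrt{\det g}$ [14]. For $C\ne0$ we define

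$$
\kappa=\frac{\max_{\mathbf k}\sqrt{\det g}}{|\langle\Omega\rangle|}\ge1,\tag{3}
$$

which may be evaluated with any choice of orbital positions.

Our example has three sublattices $A,B,B'$ at the same position, and $h_{\mathbf k}=\Delta(1-P)$. All of its bands are flat. Fix a wave number $k_0$, take $\ell$ large, and let $k_{\rm out}=k_0/\ell$ and $k_{\rm in}=k_{\rm out}e^{-\ell}$. With $k=|\mathbf k|$, we choose

$$
|u\rangle\propto\begin{cases}|A\rangle,&k\ge k_{\rm out},\\[2pt]
\sin\Theta(x)|A\rangle+\cos\Theta(x)|B\rangle,& k_{\rm in}\le k\le k_{\rm out},\\[2pt]
\left(\dfrac{k_x\pm ik_y}{k_{\rm in}}\right)^{|C|}|B\rangle+\rho\, f_0(k/k_{\rm in})|B'\rangle,&k\le k_{\rm in}.\end{cases}\tag{4}
$$

Here $x=\ln(k/k_{\rm in})/\ell$. The smooth function $\Theta$ equals $0$ near $x=0$ and $\pi/2$ near $x=1$. The smooth cutoff $f_0$ equals $1$ on $[0,1/2]$ and $0$ near $1$. Thus $P$ is smooth. Its core is a truncated Belavin–Polyakov skyrmion [15], which has Chern number $C$ for the appropriate sign.

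Fix $\delta>0$. We choose $\Theta$ so that $\int_0^1[(\sin^2\Theta)']^2dx\le1+\delta$, by making $\sin^2\Theta$ nearly linear. We also choose $\rho>0$ so small that the core integral of $\operatorname{tr}g$ is at most $4\pi|C|(1+\delta)$. This is possible because the holomorphic part has $\operatorname{tr}g=2|\Omega|$ and the cutoff region contributes $O(\rho^2)$.

In the annulus $\det g=0$, and $\operatorname{tr}g$ integrates to $O(1/\ell)$. In the core, $\sqrt{\det g}$ is $k_{\rm in}^{-2}$ times a fixed function of $\mathbf k/k_{\rm in}$. Hence, as $\ell\to\infty$,

$$
\ln\kappa=2\ell+O(\ln\ell),\qquad
\langle\operatorname{tr}g\rangle\le[1+\delta+o(1)]\frac{|C|A_c}{\pi},\qquad
\langle|\nabla w_A|^2\rangle\le\frac{(1+\delta)A_c}{2\pi\ell}.\tag{5}
$$

The band is nearly ideal, in the sense that $\langle\operatorname{tr}g\rangle$ is arbitrarily close to its topological minimum.

### B. Two-body bound states

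This subsection holds for a general lattice. Following Lieb [16], we regard the two-body wave function as a matrix $\Psi_{\mathbf k}$ whose indices are the sublattices of the two particles. At total momentum $\mathbf q$,

$$
h_{\mathbf k+\mathbf q/2}\Psi_{\mathbf k}+\Psi_{\mathbf k}h_{\mathbf k-\mathbf q/2}-U\beta=E\Psi_{\mathbf k},\tag{6}
$$

where $\beta$ is the diagonal matrix with entries $\beta_S=\langle\Psi_{SS}\rangle$.

Let $T_{\mathbf k}=e^{-\tau h_{\mathbf k}}$. For $E<0$, Eq. (6) gives $\Psi_{\mathbf k}=U\int_0^\infty d\tau\,e^{E\tau}T_{\mathbf k+\mathbf q/2}\,\beta\,T_{\mathbf k-\mathbf q/2}$. Expand $[T_{\mathbf k}]_{SS'}=\sum_{\mathbf d}T_{SS'}(\mathbf d)e^{i\mathbf k\cdot\mathbf d}$, where $\mathbf d$ runs over the vectors from an $S$ site to the $S'$ sites. Self-consistency then reads $\beta_S=U\sum_{S'}K_{SS'}\beta_{S'}$, with

$$
K_{SS'}(\mathbf q,E)=\sum_{\mathbf d}c_{SS'}(\mathbf d)e^{i\mathbf q\cdot\mathbf d},\qquad
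c_{SS'}(\mathbf d)=\int_0^\infty d\tau\,e^{E\tau}|T_{SS'}(\mathbf d)|^2\ge0.\tag{7}
$$

The matrix $1-UK$ is the secular matrix of Ref. [5]. It is smooth in $\mathbf q$ and $E<0$, because the $\mathbf k$ derivatives of $T$ grow at most polynomially in $\tau$.

Let $\lambda(\mathbf q,E)$ be the largest eigenvalue of $K$. It increases with $E$, and positivity of $c$ gives $\lambda(\mathbf q,E)\le\lambda(\mathbf 0,E)$. By the Perron–Frobenius theorem, $\lambda(\mathbf 0,E)$ is simple and has a positive eigenvector. A uniform trial vector gives

$$
\lambda(\mathbf 0,E)\ge N_b^{-1}\langle(2\varepsilon_{1\mathbf k}-E)^{-1}\rangle,
$$

which diverges as $E\to0^-$ in two dimensions.

The lowest bound state therefore exists for every $U>0$. It lies at $\mathbf q=\mathbf 0$, with energy $E_b=-\epsilon_b<0$ and all $\beta_S>0$. We normalize $\sum_S\beta_S^2=1$. The trial bound becomes

$$
\langle 1/a_{\mathbf k}\rangle\le N_b/U,\qquad a_{\mathbf k}=2\varepsilon_{1\mathbf k}+\epsilon_b.\tag{8}
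$$

Next define

$$
z_{\mathbf k}(\tau)=\operatorname{Tr}(\beta T_{\mathbf k}\beta T_{\mathbf k})=\sum_{nm}|\langle n_{\mathbf k}|\beta|m_{\mathbf k}\rangle|^2e^{-\tau(\varepsilon_{n\mathbf k}+\varepsilon_{m\mathbf k})},
$$

and $Z(\tau)=\langle z_{\mathbf k}\rangle\le1$. The condition $U\lambda=1$ and its derivative with respect to $U$ give

$$
\int_0^\infty d\tau\,e^{-\epsilon_b\tau}Z=\frac1U,\qquad
\partial_E\lambda=\int_0^\infty d\tau\,\tau e^{-\epsilon_b\tau}Z=\frac1{U^2\mathcal D}.\tag{9}
$$

Here $\mathcal D=d\epsilon_b/dU\in(0,1]$ is the probability that the two particles share a site, by the Hellmann–Feynman theorem.

To find the mass, write an arbitrary vector as $v_S=\beta_S\zeta_S$. The eigenvalue equation for $\beta$ implies, at $E=E_b$,

$$
\frac{|v|^2}{U}-v^\dagger K(\mathbf q)v=\frac12\sum_{SS'\mathbf d}\beta_S\beta_{S'}c_{SS'}(\mathbf d)\,|\zeta_S-e^{i\mathbf q\cdot\mathbf d}\zeta_{S'}|^2.\tag{10}
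$$

The leading eigenvector is smooth, so $\zeta_S=1+\mathbf q\cdot(\mathbf s_S+i\mathbf r_S)+O(q^2)$ with real vectors $\mathbf s_S$ and $\mathbf r_S$. To second order, the squared modulus in Eq. (10) is

$$
[\mathbf q\cdot(\mathbf d+\mathbf r_{S'}-\mathbf r_S)]^2+[\mathbf q\cdot(\mathbf s_{S'}-\mathbf s_S)]^2 .
$$

The minimum has $\mathbf s_S=0$, and the remaining freedom is a shift of the orbital positions by $\mathbf r_S$. The minimization is a least-squares problem whose solution is linear in $\mathbf q$, so a single shift serves all directions. Parseval's identity and Eq. (9) now give

$$
(M_b^{-1})_{ij}=U^2\mathcal D\int_0^\infty d\tau\,e^{-\epsilon_b\tau}\big\langle\operatorname{Tr}(\beta\,\partial_iT\,\beta\,\partial_jT)\big\rangle\tag{11}
$$

at the optimal positions. At any other positions the right-hand side is an upper bound in the matrix sense.

Equation (11) is a sum-of-squares form of the mass formula of Ref. [8], and the minimization is that of Ref. [6]. We use it as a tool. As a check, take uniform $\beta$ and nondegenerate bands. With $a_n=2\varepsilon_{n\mathbf k}+\epsilon_b$, it becomes

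$$
(M_b^{-1})_{ij}=\frac{\Big\langle\sum_n\frac{2\partial_i\varepsilon_n\partial_j\varepsilon_n}{a_n^3}+\sum_{n\ne m}\frac{g^{nm}_{ij}}{2}\Big(\frac1{a_n}+\frac1{a_m}-\frac4{a_n+a_m}\Big)\Big\rangle}{\big\langle\sum_na_n^{-2}\big\rangle},\tag{12}
$$

where $g_{ij}^{nm}=2\operatorname{Re}\langle\partial_in|m\rangle\langle m|\partial_jn\rangle$. After an integration by parts, these are the intraband and the two interband terms of Ref. [5].

### C. Heavy pairs

We return to the lattice of Eq. (4), with $U$ and $\Delta$ fixed but arbitrary. There $T=e^{-\tau\Delta}+(1-e^{-\tau\Delta})P$, and Eq. (8) gives $\epsilon_b\ge U/3$. The entries of $T$ are bounded by $1$, and $P=|A\rangle\langle A|$ outside a fraction $O(\ell^{-2})$ of the zone. Thus

$$
K(\mathbf 0,-\epsilon_b)=\operatorname{diag}\Big(\frac1{\epsilon_b},\frac1{\epsilon_b+2\Delta},\frac1{\epsilon_b+2\Delta}\Big)+O(\ell^{-2}),
$$

with the same error for its energy derivative. It follows that $\epsilon_b=U$, $\mathcal D=1$ and $\beta=\operatorname{diag}(1,0,0)$, each up to $O(\ell^{-2})$. Consequently

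$$
\operatorname{Tr}(\beta\nabla P\cdot\beta\nabla P)\le|\nabla w_A|^2+O(\ell^{-2})\operatorname{tr}g .
$$

Inserting this and Eq. (5) into Eq. (11), we obtain

$$
\operatorname{tr}\mathbf M_b^{-1}\le[1+\delta+o(1)]\,\frac{F_*UA_c}{\pi\ln\kappa},\qquad F_*=\frac{2\Delta^2}{(U+\Delta)(U+2\Delta)}.\tag{13}
$$

The mass diverges as $\ell\to\infty$, although $C$, $U$, $\Delta$ and $N_b$ are fixed and the band is nearly ideal. The pair avoids the sublattices that carry the skyrmion. It must still pay for the drop of $w_A$ to zero, and we show next that this cost is unavoidable.

## III. Relation to the Chern Number

We now consider any lattice with $C\ne0$ that obeys the conventions of Sec. II A. Equation (11) is always evaluated at the optimal positions. The functions $w_S$, $|T_{SS'}|$ and $z_{\mathbf k}$ are periodic and do not depend on the positions.

### A. Nodes of the Bloch states

Every component of a Chern band vanishes somewhere [17]. We need a quantitative version of this fact, which follows from a special case of the Mathai–Quillen formula [18]. We derive it directly.

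Let $|D_i\rangle=(1-P)|\partial_iu\rangle$, so that $g_{ij}=2\operatorname{Re}\langle D_i|D_j\rangle$ and $\Omega=-2\operatorname{Im}\langle D_x|D_y\rangle$. For a fixed sublattice, write $w=w_S$ and $\eta_i=\langle S|D_i\rangle$, and define

$$
j_i=\operatorname{Im}(u_S^*\eta_i),\qquad\omega=-2\operatorname{Im}(\eta_x^*\eta_y).
$$

Both are smooth, periodic and gauge invariant.

Replacing $D_y$ by $D_y-tD_x$ with real $t$ leaves $\omega$ and $\det g$ unchanged. Choosing $t$ to make $\operatorname{Re}\langle D_x|D_y\rangle=0$ shows that $|\omega|\le\sqrt{\det g}$.

We have $\eta_i=(\partial_i+i\mathcal A_i)u_S$ with $\mathcal A_i=i\langle u|\partial_iu\rangle$. Direct differentiation gives

$$
\nabla\times\mathbf j=w\Omega-\omega,\qquad \nabla w\times\mathbf j=-w\omega .
$$

For any smooth $\chi(w)$ with $\chi(0)=1$, the curl of $(1-\chi)\mathbf j/w$ is therefore $(1-\chi)\Omega+\chi'\omega$. Its average vanishes, so

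$$
\langle\Omega\rangle=\langle\chi(w)\Omega-\chi'(w)\omega\rangle.\tag{14}
$$

Let $0<s\le1$, and let $\chi$ fall from $1$ to $0$ on $[0,s^2]$ with maximal slope arbitrarily close to $s^{-2}$. The integrand of Eq. (14) then vanishes for $w>s^2$, and elsewhere it is at most $(1+s^{-2})\sqrt{\det g}$ in the limit. For every $S$, the fraction $p_S$ of the zone on which $w_S\le s^2$ thus obeys

$$
p_S\ge\frac{s^2}{2\kappa}.\tag{15}
$$

Next we bound the cost of vanishing on such a set. Order the nonzero lattice vectors $\mathbf R_1,\mathbf R_2,\dots$ by length, and define

$$
L(x)=\frac1{|\mathbf R_1|^2}+\sum_{1\le j<x}\frac1{|\mathbf R_j|^2}=\frac{\pi}{A_c}\ln x+O(1).\tag{16}
$$

The asymptotic form follows from $j=\pi|\mathbf R_j|^2/A_c+O(|\mathbf R_j|)$. If a real periodic Lipschitz function $f$ vanishes on a fraction $p$ of the zone, then

$$
\langle f^2\rangle\le L(1/p)\,\langle|\nabla f|^2\rangle.\tag{17}
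$$

To prove this, let $\sigma$ equal $1/p$ on that set and zero elsewhere. Its Fourier coefficients obey $\sigma_{\mathbf 0}=1$, $|\sigma_{\mathbf R}|\le1$ and $\sum_{\mathbf R\ne0}|\sigma_{\mathbf R}|^2=1/p-1$. Since $\langle f\sigma\rangle=0$, the Cauchy–Schwarz inequality gives

$$
\langle f\rangle^2=\Big|\sum_{\mathbf R\neq0}f_{\mathbf R}\sigma^*_{\mathbf R}\Big|^2\le\langle|\nabla f|^2\rangle\sum_{\mathbf R\ne0}\frac{|\sigma_{\mathbf R}|^2}{|\mathbf R|^2}.
$$

The last sum is largest when the weight fills the shortest vectors first, so it is at most $\sum_{j<1/p}|\mathbf R_j|^{-2}$. Adding $\langle f^2\rangle-\langle f\rangle^2\le\langle|\nabla f|^2\rangle/|\mathbf R_1|^2$ proves Eq. (17).

### B. Compact pairs

The main difficulty is that $\beta$ is unknown and may be extremely nonuniform. We eliminate it with the weights

$$
\theta_{SS'}=\frac{2\beta_S\beta_{S'}}{\beta_S^2+\beta_{S'}^2}\le1,\qquad y_S=\Big(\sum_{S'}\theta_{SS'}|T_{SS'}|^2\Big)^{1/2}.
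$$

For any symmetric array $X$, symmetrizing in $S$ and $S'$ gives

$$
\sum_{SS'}\beta_S^2\theta_{SS'}X_{SS'}=\sum_{SS'}\beta_S\beta_{S'}X_{SS'}.
$$

Also $|\nabla y_S|^2\le\sum_{S'}\theta_{SS'}|\nabla T_{SS'}|^2$ by the Cauchy–Schwarz inequality. Hence

$$
\sum_S\beta_S^2\langle y_S^2\rangle=Z,\qquad
\sum_S\beta_S^2\langle|\nabla y_S|^2\rangle\le\mathcal K(\tau)\equiv\big\langle\operatorname{Tr}(\beta\nabla T\cdot\beta\nabla T)\big\rangle.\tag{18}
$$

At the same time, $\theta\le1$ gives a ceiling that is independent of $\beta$:

$$
y_S^2\le[T^2]_{SS}\le w_S+e^{-2\tau\Delta}.
$$

Write $(x)_+=\max(x,0)$. The function $f_S=(y_S-e^{-\tau\Delta}-s)_+$ vanishes wherever $w_S\le s^2$. Since $\sum_S\beta_S^2=1$, the triangle inequality gives

$$
\sqrt Z\le\Big(\sum_S\beta_S^2\langle f_S^2\rangle\Big)^{1/2}+e^{-\tau\Delta}+s .
$$

We apply Eqs. (15) and (17) to each $f_S$ and use Eq. (18). This yields $L(2\kappa/s^2)\,\mathcal K\ge(\sqrt Z-e^{-\tau\Delta}-s)_+^2$ for every $\tau$. Introduce the norm $\|\phi\|^2=U\int_0^\infty d\tau\,e^{-\epsilon_b\tau}\phi^2$. Then Eq. (11) implies

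$$
\Big[\frac{L(2\kappa/s^2)\operatorname{tr}\mathbf M_b^{-1}}{U\mathcal D}\Big]^{1/2}\ge\big\|(\sqrt Z-e^{-\tau\Delta})_+\big\|-\big\|\min(\sqrt Z,s)\big\|,\tag{19}
$$

where we used $(\sqrt Z-e^{-\tau\Delta})_+\le(\sqrt Z-e^{-\tau\Delta}-s)_++\min(\sqrt Z,s)$.

We bound the first norm in two ways, both using $\|\sqrt Z\|=1$ from Eq. (9). One is the triangle inequality. The other is the pointwise inequality $(\sqrt Z-b)_+^2\ge Z-2b+b^2$, which holds for $0\le Z,b\le1$. Together they show that its square is at least

$$
F=\max\left\{\Big(1-\sqrt{\frac{U}{\epsilon_b+2\Delta}}\Big)_+^2,\;1-\frac{2U}{\epsilon_b+\Delta}+\frac{U}{\epsilon_b+2\Delta}\right\}\le1.\tag{20}
$$

This is positive whenever $U<\epsilon_b+2\Delta$.

For the second norm, note that for any $\tau_0>0$,

$$
e^{-\epsilon_b\tau}\min(Z,s^2)\le\frac{\tau}{\tau_0}e^{-\epsilon_b\tau}Z+s^2\Big(1-\frac\tau{\tau_0}\Big)_+ .
$$

We integrate using Eq. (9) and minimize over $\tau_0$. This gives $\|\min(\sqrt Z,s)\|^2\le s\sqrt{2/\mathcal D}$.

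Finally, take $s=\gamma^2F\sqrt{\mathcal D/2}$ in Eq. (19). **For every $U$ with $F>0$ and every $0<\gamma<1$,**

$$
\boxed{\;\operatorname{tr}\mathbf M_b^{-1}\ge\frac{(1-\gamma)^2\,F\,U\mathcal D}{L\big(4\kappa/(\gamma^4F^2\mathcal D)\big)}\;}\tag{21}
$$

The right-hand side increases with $F$ and $\mathcal D$, so either may be replaced by a positive lower bound.

### C. Extended pairs

In a dispersive band at weak coupling, $\mathcal D$ can be exponentially small, and Eq. (21) becomes weak. Such a pair is concentrated in momentum space, which leads to a complementary bound.

We use the following form of the Gagliardo–Nirenberg inequality [19]. Let $b^2=|\mathbf b_1|^2+|\mathbf b_2|^2$, where $\mathbf b_i$ are primitive reciprocal vectors. For a smooth real periodic function $\Phi$,

$$
\langle\Phi^2\rangle-\langle\Phi\rangle^2\le\tfrac3{16}\,b^2\langle|\nabla\Phi|\rangle^2.\tag{22}
$$

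To see this, put $\mathbf k=x_1\mathbf b_1+x_2\mathbf b_2$ and $I_i=\langle|\partial\Phi/\partial x_i|\rangle\le|\mathbf b_i|\langle|\nabla\Phi|\rangle$. Decompose $\Phi$ orthogonally as $\langle\Phi\rangle+\Phi_1(x_1)+\Phi_2(x_2)+\Phi_{12}$. On a circle, the range of a function is at most half its total variation. This gives $\langle\Phi_i^2\rangle\le I_i^2/16$ and

$$
|\Phi_i+\Phi_{12}|\le\tfrac12\int_0^1|\partial\Phi/\partial x_i|\,dx_i .
$$

Therefore $\langle\Phi_{12}^2\rangle=\langle(\Phi_1+\Phi_{12})(\Phi_2+\Phi_{12})\rangle\le I_1I_2/4$. Summing the three contributions and using $2I_1I_2\le I_1^2+I_2^2$ proves Eq. (22).

Now define

$$
m_r(\mathbf k)=\int_0^\infty d\tau\,\tau^re^{-\epsilon_b\tau}z_{\mathbf k},\qquad
\nu(\mathbf k)=\int_0^\infty d\tau\,e^{-\epsilon_b\tau}\operatorname{Tr}(\beta\nabla T\cdot\beta\nabla T),
$$

and take $\Phi=\sqrt{m_1}$. Equations (9) and (11) give

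$$
\langle m_0\rangle=\frac1U,\qquad\langle\Phi^2\rangle=\frac1{U^2\mathcal D},\qquad\langle\nu\rangle=\langle\Phi^2\rangle\operatorname{tr}\mathbf M_b^{-1}.
$$

The function $e^{-\epsilon_b\tau}z_{\mathbf k}$ is a positive combination of exponentials with decay rates at least $a_{\mathbf k}$. Hence $m_1\le m_0/a_{\mathbf k}$ and $m_2\le2m_1/a_{\mathbf k}$.

Since $\nabla z_{\mathbf k}=2\operatorname{Tr}(\beta T\beta\nabla T)$, the Cauchy–Schwarz inequality gives $|\nabla m_1|^2\le4m_2\nu$. It follows that $|\nabla\Phi|^2\le2\nu/a_{\mathbf k}$. Another application of Cauchy–Schwarz, together with Eq. (8), yields

$$
\langle\Phi\rangle^2\le\frac{N_b}{U^2}=N_b\mathcal D\langle\Phi^2\rangle,\qquad
\langle|\nabla\Phi|\rangle^2\le\frac{2N_b}{U}\langle\Phi^2\rangle\operatorname{tr}\mathbf M_b^{-1}.
$$

Substituting these into Eq. (22), we find that **for every $U$, regardless of topology,**

$$
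\boxed{\;\operatorname{tr}\mathbf M_b^{-1}\ge\frac{8U\,(1-N_b\mathcal D)}{3N_b\,b^2}\;}\tag{23}
$$

### D. Bound in terms of one-body quantities

For $U<2\Delta$ we have $F\ge F_0\equiv(1-\sqrt{U/2\Delta})^2$. If $\mathcal D\le1/(2N_b)$, we use Eq. (23). Otherwise we use Eq. (21) with $\gamma=1/2$. **Every lattice with $C\ne0$ and $U<2\Delta$ therefore satisfies**

$$
\boxed{\;\operatorname{tr}\mathbf M_b^{-1}\ge\frac U{N_b}\min\left\{\frac4{3b^2},\;\frac{F_0}{8L(128N_b\kappa/F_0^2)}\right\}\;}\tag{24}
$$

Together with Eq. (16), this proves Eq. (2). The bound involves neither the bandwidth nor any property of the bound state.

The numerical constants improve at large $\kappa$. Splitting the two cases at $\mathcal D=(1-\gamma)/N_b$, and taking $\kappa\to\infty$ before $\gamma\to0$, gives

$$
\operatorname{tr}\mathbf M_b^{-1}\ge[1-o(1)]\frac{F_0UA_c}{\pi N_b\ln\kappa}.
$$

## IV. Optimality and Uniform Pairing

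We first compare Eq. (21) with the lattice of Sec. II. There $\mathcal D\to1$ and $\epsilon_b\to U$, so the second entry of Eq. (20) tends to $F_*$. Let $\ell\to\infty$, and then let $\gamma,\delta\to0$. The lower bound (21) and the upper bound (13) coincide:

$$
\ln\kappa\;\operatorname{tr}\mathbf M_b^{-1}\longrightarrow\frac{UA_c}{\pi}\,\frac{2\Delta^2}{(U+\Delta)(U+2\Delta)}.\tag{25}
$$

Thus both the logarithm and the leading constant of Eq. (21) are optimal, for every $C\neq0$ and every $U/\Delta$. In particular, the leading term cannot grow with $|C|$.

The example uses rapidly decaying hoppings of unbounded range. This is inessential. At each $\ell$, truncating them at a sufficiently large distance changes the bands, $\kappa$ and $\mathbf M_b^{-1}$ by arbitrarily little.

The threshold $U=2\Delta$ is also optimal. Fix $U>2\Delta$ and one projector $P$ from Sec. II. Let $P'=P\otimes|v\rangle\langle v|$, where $v$ is a uniform unit vector with $m$ components. This leaves $C$ and $\kappa$ unchanged and makes every $w_S\le1/m$. Take the Hamiltonian $\Delta'(1-P')$ with $\Delta'>\Delta$, and add one decoupled sublattice at energy $\Delta$.

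The added sublattice binds an immobile pair with $\epsilon_b=U-2\Delta$. At this energy, the row sums of $K(\mathbf 0)$ on the other sublattices are

$$
\big\langle[(2h_{\mathbf k}+\epsilon_b)^{-1}]_{SS}\big\rangle\le\frac1{m\epsilon_b}+\frac1{\epsilon_b+2\Delta'}.
$$

They are below $1/U$ for large $m$ and $\Delta'$, so the immobile pair is the nondegenerate ground state. A weak intracell hopping makes the lattice connected. By continuity of a simple eigenvalue and its derivatives, $\mathbf M_b^{-1}$ tends to zero with this hopping. Hence Eq. (2) cannot be extended to any $U>2\Delta$.

Lastly, Eq. (11) shows where uniform pairing enters Eq. (1). Let $W$ be the width of the lowest band and $\Delta_d$ its smallest direct gap. Keeping only the matrix elements between this band and the others, we have in any direction

$$
\operatorname{Tr}(\beta\,\partial T\,\beta\,\partial T)\ge\beta_{\min}^2\operatorname{Tr}(\partial T)^2\ge\beta_{\min}^2e^{-2\tau W}(1-e^{-\tau\Delta_d})^2\operatorname{Tr}(\partial P)^2 .
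$$

We integrate over $\tau$ and use $\sqrt{\det\langle g\rangle}\ge\langle\sqrt{\det g}\rangle\ge|\langle\Omega\rangle|$. With $\bar a=\epsilon_b+2W$, this gives

$$
\sqrt{\det\mathbf M_b^{-1}}\ge\beta_{\min}^2\,U^2\mathcal D\,\frac{2\Delta_d^2}{\bar a(\bar a+\Delta_d)(\bar a+2\Delta_d)}\,\frac{|C|A_c}{2\pi}.\tag{26}
$$

Under uniform pairing $\beta_{\min}^2=1/N_b$, and Eq. (26) extends the bound linear in $|C|$ to dispersive bands and all $U$. For a flat band at weak coupling, $\epsilon_b\simeq U/N_b$ and $\mathcal D\simeq1/N_b$, and Eq. (1) is recovered. Without uniform pairing, $\beta_{\min}$ can be arbitrarily small, as in Sec. II, whereas Eq. (24) is unaffected.

## V. Conclusion

We have determined what a Chern number guarantees about the mass of a bound pair when uniform pairing, band flatness and weak coupling are all given up. The bound linear in $|C|$ is lost, even for nearly ideal flat bands. The nodes that topology forces on each sublattice nevertheless keep $\operatorname{tr}\mathbf M_b^{-1}$ above a constant times $U/[N_b\ln(2N_b\kappa)]$ for all $U<2\Delta$. The logarithm, the leading constant of the refined bound and the threshold are optimal.

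Equations (21), (23) and (24) control the trace of the tensor. They bound the mass in every direction when a three-, four- or sixfold rotation makes it isotropic, and otherwise they bound the lighter principal mass. They concern two particles with conserved $S_z$. Natural next steps are spin-mixing $\mathbb Z_2$ bands and the superfluid stiffness at finite density, where the exact results of Ref. [11] for the Hubbard model rely on uniform pairing.

## References

[1] J. P. Provost and G. Vallee, Commun. Math. Phys. **76**, 289 (1980).

[2] S. Peotta and P. Törmä, Nat. Commun. **6**, 8944 (2015).

[3] P. Törmä, L. Liang, and S. Peotta, Phys. Rev. B **98**, 220511(R) (2018).

[4] M. Iskin, Phys. Rev. A **103**, 053311 (2021).

[5] M. Iskin, *Effective-mass tensor of the two-body bound states and the quantum-metric tensor of the underlying Bloch states in multiband lattices*, arXiv:2109.06000.

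[6] K.-E. Huhtinen, J. Herzog-Arbeitman, A. Chew, B. A. Bernevig, and P. Törmä, Phys. Rev. B **106**, 014518 (2022).

[7] J. Herzog-Arbeitman, A. Chew, K.-E. Huhtinen, P. Törmä, and B. A. Bernevig, *Many-body superconductivity in topological flat bands*, arXiv:2209.00007.

[8] M. A. Keskiner and M. Iskin, *Superconductivity beyond band geometry: emergence of pair quantum geometry*, arXiv:2606.06017.

[9] F. Xie, Z. Song, B. Lian, and B. A. Bernevig, Phys. Rev. Lett. **124**, 167002 (2020).

[10] J. Yu, J. Herzog-Arbeitman, and B. A. Bernevig, *Universal Wilson loop bound of quantum geometry*, arXiv:2501.00100.

[11] J. Herzog-Arbeitman, E. Khalaf, and Z. Han, *Exact stiffness and dynamical responses from Fock-space fragmentation*, arXiv:2608.27446. See also Z. Wu, M. Li, and H. Yao, arXiv:2608.26245.

[12] Z.-W. Wang, S. L. Braunstein, and Y. Wang, *Vortexability and superfluid stiffness trade off in flat Chern bands*, arXiv:2610.24877.

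[13] Y. Zeng and A. J. Millis, *Superfluid stiffness bounds in time-reversal symmetric superconductors*, arXiv:2506.18081.

[14] R. Roy, Phys. Rev. B **90**, 165139 (2014).

[15] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

[16] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[17] M. Kohmoto, Ann. Phys. (N.Y.) **160**, 343 (1985).

[18] V. Mathai and D. Quillen, Topology **25**, 85 (1986).

[19] L. Nirenberg, Ann. Scuola Norm. Sup. Pisa **13**, 115 (1959).
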